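\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\spnewtheorem*{avconj}{Avoiding conjecture}{\bfseries}{\itshape}
\spnewtheorem*{cwconj}{Compress-with-another conjecture}{\bfseries}{\itshape}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ct}{ct}

\title{Stationary weights and\\avoiding words of superlinear length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Stationary weights and avoiding words of superlinear length}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A word avoids a state of an automaton if it maps no state to it. It has been conjectured that in a strongly connected synchronizing automaton with $n$ states every state is avoided by a word of length $O(n)$, and even $2n-2$. We disprove this conjecture: for every large $n$ we construct a binary automaton of this kind with a state whose shortest avoiding words have length $\Omega(n^{3/2})$. The best previous lower bound for a series of automata was $2n-3$.

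We also adapt the Markov chain method of Berlinkov and Szyku{\l}a to avoiding words. The method gives the upper bound $O(n^{3/2})$ whenever the cyclic states of some letter form one cycle and one fixed point. Our automata have such a letter, so the worst case in this class is $\varTheta(n^{3/2})$.

A variant of the construction has a state that cannot be merged with any other state by a word of length $o(n^{3/2})$. This disproves the compress-with-another conjecture.
\end{abstract}

\section{Introduction}

An \emph{automaton} $\mathscr{A}=(Q,\Sigma,\delta)$ is always finite, deterministic and complete, and $n$ stands for $|Q|$. The image and the preimage of a set $S\subseteq Q$ under a word $w$ are written $S.w$ and $S.w^{-1}$, and $\Sigma^{\le d}$ is the set of words of length at most $d$. The automaton is \emph{strongly connected} if each state can be mapped to each other state. A word $w$ \emph{compresses} $S$ if $|S.w|<|S|$, and it is a \emph{reset word} if $|Q.w|=1$. An automaton with a reset word is \emph{synchronizing}; equivalently, every pair of its states can be compressed.

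A word $w$ \emph{avoids} a state $q$ if $q\notin Q.w$. In a strongly connected synchronizing automaton with $n\ge2$ every state can be avoided. The length of the shortest words avoiding $q$ is the \emph{avoiding threshold} $\at(q)$. The \emph{compress-with-another threshold} $\ct(q)$ is the length of the shortest words $w$ such that $q.w=p.w$ for some $p\ne q$.

The interest in avoiding words comes from the \v{C}ern\'y conjecture~\cite{Cerny}, according to which a synchronizing automaton has a reset word of length at most $(n-1)^2$. In 2011 Trahtman~\cite{Trahtman} observed that avoiding words of linear length would lower the leading coefficient of the known cubic bound from $1/6$ to $7/48$. His claim that $\at(q)\le n$ was refuted by Gonze, Jungers and Trahtman~\cite{GJT}, who asked whether some linear bound holds. On the basis of experiments, Kisielewicz, Kowalski and Szyku{\l}a~\cite{KKS} proposed the value $2n-2$.

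\begin{avconj}[\cite{GJT,KKS}]
Every state $q$ of a strongly connected synchronizing automaton with $n\ge2$ states satisfies $\at(q)=O(n)$, and more precisely $\at(q)\le 2n-2$.
\end{avconj}

Szyku{\l}a~\cite{Sz18} proved that $\at(q)\le(n-1)(n-2)+2$. The argument behind this bound underlies his improvement of the cubic bound for reset words and its refinement by Shitov~\cite{Shitov}. Ferens, Szyku{\l}a and Vorel~\cite{FSV} gave a series with avoiding threshold $2n-3$. They also conjectured that any $j<n$ states of a synchronizing automaton can be avoided simultaneously by a word of length $O(jn)$. The survey~\cite{Sz26} of 2026 lists both statements as open (Conjectures~2 and~5) and adds a third one (Conjecture~6).

\begin{cwconj}[\cite{Sz26}]
Every state $q$ of a strongly connected synchronizing automaton with $n\ge2$ states satisfies $\ct(q)=O(n)$.
\end{cwconj}

Here the largest values reported so far are $4n/3$, for a series due to D\.zyga; see~\cite{Sz26,WD}. A quadratic example of O\.zarowski, given in~\cite{Sz26}, is neither synchronizing nor strongly connected.

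We show that all three conjectures are false, already over two letters.

Our upper bounds use the approach of Berlinkov and Szyku{\l}a~\cite{BS} to reset words, which develops ideas from~\cite{Berlinkov,Kari,Steinberg}. It passes to an automaton induced on the image of a word, weighs the states by a stationary distribution, and uses linear algebra to change the weight of a set by a short word. In Section~\ref{sec:upper} we use it to decrease the weight of the preimage of a state to zero. If some letter has only one cycle, this gives a linear bound. If the letter has one cycle and one further fixed point, it gives $O(n^{3/2})$ (Theorem~\ref{thm:upper}). The proof also describes the worst case: the fixed point should weigh about as much as $\sqrt n$ states of the cycle, and only a bounded part of these should be lost in each turn of the cycle.

Section~\ref{sec:scheme} introduces a scheme of automata that can behave in this way. In Section~\ref{sec:avoid} we obtain from it, for every $n\ge37$, a binary strongly connected synchronizing automaton with a state $q$ such that
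\[
\at(q)\ge(1-o(1))\,\frac{n^{3/2}}{3\sqrt6}
\]
(Theorem~\ref{thm:avoid}). In Section~\ref{sec:compress} we prove the same bound on $\ct(q)$ for an infinite series (Theorem~\ref{thm:compress}).

\section{Algebraic bounds on avoiding thresholds}\label{sec:upper}

In this section $\mathscr{A}$ is strongly connected and synchronizing, and $n\ge2$. We identify $Q$ with the coordinates of the space $\mathbb{R}^n$ of row vectors. The characteristic vector of $S\subseteq Q$ is $[S]$, and the $0$--$1$ matrix of a word $w$ is $[w]$. For a vector $g$, let $g(S)$ be the sum of its entries over $S$, so that $(g[w])(S)=g(S.w^{-1})$. A vector is \emph{stochastic} if it is non-negative and $g(Q)=1$.

The first lemma is the completeness property from~\cite[Section~2]{BS}.

\begin{lemma}\label{lem:complete}
For every stochastic vector $g$, the vectors $g[u]$ with $u\in\Sigma^{\le n-1}$ span $\mathbb{R}^n$.
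\end{lemma}
\begin{proof}
The spans of $\{g[u]\mid u\in\Sigma^{\le i}\}$ form an ascending chain that starts in dimension $1$ and is constant after its first repetition. So the span for $i=n-1$ contains $g[u]$ for all words $u$. If $u$ is a reset word with image $\{p\}$, then $g[u]=[\{p\}]$, and such a word exists for every $p$.
\qed
\end{proof}

Fix a word $z$ and put $R=Q.z$. Let $W$ be a finite set of words of length at most $d$ such that $Q.w\subseteq R$ for all $w\in W$, and $uz\in W$ for all $u\in\Sigma^{\le n-1}$. A positive probability distribution $P$ on $W$ defines a Markov chain on $R$ with the matrix $\sum_{w\in W}P(w)[w]$. The chain is irreducible, because a word from $\Sigma^{\le n-1}$ takes any state into the preimage under $z$ of any state of $R$. Hence it has a stationary distribution $\alpha$ that is positive on $R$. We extend $\alpha$ by zero outside $R$ and call $\alpha(X)$ the \emph{weight} of $X$.

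A \emph{step} replaces a set $X\subseteq R$ with $X.w^{-1}\cap R$ for some $w\in W$. If steps with words $w_1,\dots,w_t$ turn $\{q\}$ into the empty set, then $zw_t\cdots w_1$ avoids $q$, and so
\begin{equation}\label{eq:steps}
\at(q)\le|z|+td.
\end{equation}
The next theorem is a descending counterpart of the extension argument of~\cite{BS}.

\begin{theorem}\label{thm:descent}
For every non-empty $X\subsetneq R$ some step decreases the weight of $X$. Consequently, if $|R|\ge2$ and $q\in R$, then $\at(q)\le|z|+Nd$, where $N$ is the number of distinct positive weights of sets that do not exceed $\alpha(q)$.
\end{theorem}
\begin{proof}
By stationarity, $\sum_{w\in W}P(w)\,\alpha(X.w^{-1})=\alpha(X)$. If no step decreases the weight, then $\alpha(X.w^{-1})=\alpha(X)$ for all $w\in W$. Taking $w=uz$, we see that the vector $[X.z^{-1}]-\alpha(X)[Q]$ is orthogonal to $\alpha[u]$ for all $u\in\Sigma^{\le n-1}$. By Lemma~\ref{lem:complete} it is zero. This is impossible, since $X.z^{-1}$ is neither empty nor equal to $Q$. The second claim follows from~(\ref{eq:steps}).
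\qed
\end{proof}

A state is \emph{cyclic} for a letter $a$ if a positive power of $a$ fixes it. Let $C$ be a cycle of $a$ of length $m$, and let $D$ be the set of all other cyclic states. We take
\[
R=C\cup D,\qquad z=a^{n-|R|},\qquad W=\{uza^j\mid u\in\Sigma^{\le n-1},\ 0\le j<m\}.
\]
The words of $W$ are shorter than $2n$. To define $P$, we draw $u$ from some positive distribution and, independently, draw $j$ uniformly. Because of the final rotation $a^j$, all states of $C$ have the same weight, which we denote by $\gamma$. States outside $R$ are avoided by $z$.

If $D$ is empty, then $N=1$ and all avoiding thresholds are linear. One more cyclic state changes the bound.

\begin{theorem}\label{thm:upper}
If the cyclic states of some letter form a cycle and one further fixed point, then $\at(q)\le7n^{3/2}+7n$ for every state $q$.
\end{theorem}
\begin{proof}
Let $D=\{p\}$. If $q\in C$, then $N\le2$ and we are done. So let $q=p$.

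Choose $u_0\in\Sigma^{\le n-1}$ with $p.u_0\in C$. Put $v=u_0z$, and let $M$ be the number of states of $C$ that $v$ maps to $p$. Let $u=u_0$ with probability $1-\varepsilon$, where $\varepsilon=1/(n+1)$, and otherwise let $u$ be uniform in $\Sigma^{\le n-1}$. The stationary flow from $p$ to $C$ equals the flow from $C$ to $p$. Hence $(1-\varepsilon)\alpha(p)\le((1-\varepsilon)M+\varepsilon m)\gamma$, which gives $\alpha(p)<(M+1)\gamma$.

We start from $\{p\}$ and make only steps that decrease the weight. After the first one, the current set $X$ is lighter than $p$. From then on $X\subseteq C$, and its size $i=|X|$ is at most $M$. By Theorem~\ref{thm:descent} we can always decrease a positive $i$ by at least one.

For $0<i<M$ there is a second option. Consider the $m$ steps with the words $va^j$. Exactly $i$ of the resulting sets contain $p$. Each of the $m-M$ states of $C$ that $v$ maps into $C$ lies in exactly $i$ of these sets, and the other states of $C$ lie in none. So one of the $m-i$ sets without $p$ has size
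\[
i'\le\frac{i(m-M)}{m-i}\le i-\frac{i(M-i)}{n}.
\]

We use the second option when $\sqrt n<i<M-\sqrt n$, and the first one otherwise. The first option is used at most $2\sqrt n+1$ times. For the second one, put $\varphi(i)=i/(M-i)$. Then
\[
\varphi(i')\le\varphi(i)\,\frac{1-(M-i)/n}{1+i/n}\le\varphi(i)\,\mathrm{e}^{-M/(2n)}.
\]
In the range of this option we have $\sqrt n/M<\varphi(i)<M/\sqrt n$. So, if it is used at all, it is used at most $1+(4n/M)\ln(M/\sqrt n)\le1+4\sqrt n/\mathrm{e}$ times. In total we make at most $3.5\sqrt n+3$ steps, and~(\ref{eq:steps}) gives the bound.
\qed
\end{proof}

The exponent stays the same for any fixed number of additional cyclic states, that is, for the quasi-one-cluster automata of~\cite{Berlinkov}.

\begin{theorem}\label{thm:quasi}
Fix $c\ge1$. If some letter has at most $c$ cyclic states outside one of its cycles, then $\at(q)=O(n^{3/2}\sqrt{\log n})$ for every state $q$.
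\end{theorem}
\begin{proof}
We may assume that $D\ne\emptyset$ and $q\in R$. Let $M\ge1$ be the largest number of states of $C$ mapped into $D$ by a word $v=uz$ with $u\in\Sigma^{\le n-1}$.

For each $p\in D$ choose $u_p\in\Sigma^{\le n-1}$ with $p.u_p\in C$. With probability $1/2$ let $u=u_p$ for a uniform $p\in D$, and otherwise let $u$ be uniform in $\Sigma^{\le n-1}$. Comparing the flows between $C$ and $D$ gives $\alpha(D)/(2c)\le M\gamma$. So $\alpha(q)\le2cM\gamma$ and $N\le2^c(2cM+1)$. If $M\le\sqrt{n\ln n}$, then Theorem~\ref{thm:descent} gives the bound.

Suppose that $M>\sqrt{n\ln n}$, and let $v$ attain $M$. Let $S\subseteq R$ have at least $4cn/M$ states. By averaging, for some $j<m$ the word $a^jv$ maps at least $(|S|-c)M/n$ states of $S$ into $D$. Thus
\[
|S.a^jv|\le|S|-\frac{(|S|-c)M}{n}+c\le|S|\Bigl(1-\frac{M}{2n}\Bigr).
\]
Starting from $R$, after $O(\sqrt{n\log n})$ such words we reach an image $S$ of size $O(\sqrt n)$.

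We finish with the avoid-or-compress argument of~\cite{Sz18}. If every $u\in\Sigma^{\le n-1}$ mapped exactly one state of $S$ to $q$, then the non-zero vector $[\{q\}]-[Q]/|S|$ would be orthogonal to all these $[S][u]$, contrary to Lemma~\ref{lem:complete}. So some $u\in\Sigma^{\le n-1}$ either satisfies $q\notin S.u$ or compresses $S$. After at most $|S|$ such words, $q$ is avoided.
\qed
\end{proof}

\section{Automata with a bypass and a timer}\label{sec:scheme}

For the rest of the paper, fix $k\ge2$ and put
\[
L=2k^2,\qquad m=L+2k.
\]
The scheme has three parameters: an integer $\ell\ge1$, a non-empty set $H\subseteq\{1,\dots,m-1\}$, and a function $f$ that assigns to each $i\in\{0,\dots,m-1\}\setminus H$ an integer $f(i)\ge0$ with $i+f(i)<m$. We also set $f(m)=0$. Let $e$ be the largest value of $m-i-f(i)$.

The states are a special state $q$, the \emph{cycle} $c_0,\dots,c_{m-1}$, the \emph{bypass} $x_1,\dots,x_e$, and the \emph{timer} $y_1,\dots,y_\ell$. Indices on the cycle are taken modulo $m$, and $x_0$ and $y_0$ both mean $c_0$. The two letters act as follows (see Fig.~\ref{fig:scheme}):
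\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
q.a=q, & x_j.a=x_{j-1}, & y_j.a=y_{j-1}, & c_i.a=c_{i+1},\\[3pt]
q.b=y_\ell, & x_j.b=x_j, & y_j.b=q, &
c_i.b=\begin{cases}q&\text{if }i\in H,\\ x_{m-i-f(i)}&\text{otherwise.}\end{cases}
\end{array}
\]
The cyclic states of $a$ are the cycle and the fixed point $q$, as in Theorem~\ref{thm:upper}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,every node/.style={inner sep=2pt}]
\node (q) at (-1.6,0) {$q$};
\node (xe) at (0,0.8) {$x_e$};
\node (xd) at (1.3,0.8) {$\cdots$};
\node (x1) at (2.6,0.8) {$x_1$};
\node (yl) at (0,-0.8) {$y_\ell$};
\node (yd) at (1.3,-0.8) {$\cdots$};
\node (y1) at (2.6,-0.8) {$y_1$};
\node (c0) at (4,0) {$c_0$};
\node (c1) at (5.3,0) {$c_1$};
\node (cd) at (6.6,0) {$\cdots$};
\node (cm) at (8.1,0) {$c_{m-1}$};
\draw (xe) -- (xd); \draw (xd) -- (x1); \draw (x1) -- (c0);
\draw (yl) -- (yd); \draw (yd) -- (y1); \draw (y1) -- (c0);
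\draw (c0) -- (c1); \draw (c1) -- (cd); \draw (cd) -- (cm);
\draw (cm) to[bend left=35] (c0);
\draw (q) to[loop left] (q);
\end{tikzpicture}
\caption{The action of $a$. The letter $b$ maps $q$ to $y_\ell$, maps the timer and the states $c_i$ with $i\in H$ to $q$, and moves the rest of the cycle to the bypass.}
\label{fig:scheme}
\end{figure}

Put $h=ba^{\ell m}$. This word maps $q$ into the cycle, and
\begin{equation}\label{eq:h}
c_i.h=c_{i+f(i)}\qquad\text{for }i\notin H.
\end{equation}

\begin{lemma}\label{lem:sync}
The automaton is strongly connected. It is synchronizing if every pair of states of the cycle can be compressed.
\end{lemma}
\begin{proof}
Every state reaches $c_0$. From the cycle we reach $x_e$ and $q$, and hence all states. The word $a^{\ell m}$ maps every state to the cycle or to $q$. A pair $\{q,c_i\}$ is mapped by a power of $a$ to $\{q,c_0\}$, and then by $h$ into the cycle.
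\qed
\end{proof}

To analyse a word $w$, we place a token on each state and read $w$ followed by infinitely many letters $a$. \emph{Time} is the number of letters $a$ read so far. Let $B$ be the set of times at which $b$ is read at least once. A token \emph{enters} at time $t\ge1$ if the $t$-th letter $a$ moves it to $c_0$. By convention, the token that starts on $c_i$, with $0\le i<m$, enters at time $-i$.

For an integer $t$, let $\tau$ be the least element of $B\cup\{\infty\}$ with $\tau\ge t$, and define the \emph{depth}
\[
d(t)=\min(\tau-t,\,m).
\]
A token entering at time $t$ either meets $b$ on the state $c_{d(t)}$ or, if $d(t)=m$, completes the cycle undisturbed. If $d(t)\in H$, the token is sent to $q$, and we call $t$ \emph{lost}. Otherwise its next entry is at the time
\begin{equation}\label{eq:return}
r(t)=t+m-f(d(t)).
\end{equation}
The bypass is fixed by $b$, so a token gets at most one advance $f(d(t))$ per turn, however often $b$ is read. Directly from the definition, for $s\ge0$,
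\begin{equation}\label{eq:depth}
d(t+s)\ge d(t)-s,\quad\text{with equality if }s\le d(t)<m.
\end{equation}

\section{Avoiding a state}\label{sec:avoid}

For $\ell\ge m$, let $\mathscr{A}_{k,\ell}$ be the automaton of the scheme with
\[
H=\{L,\dots,L+k-1\},\qquad
f(i)=\begin{cases}\lfloor i/k\rfloor&\text{if }0\le i<L,\\ 0&\text{if }L+k\le i\le m.\end{cases}
\]
Then $0\le f(i)\le2k-1$ and $e=m$, so there are $2m+\ell+1$ states.

The idea is the following. If $b$ is read again soon after the previous $b$, then $q$ is refilled from the timer. After a longer pause it is refilled from $H$, unless all $k$ states there are empty. Taking the tokens out of $H$ leaves a run of $k$ empty positions, but $b$ covers this run by stretching the preceding $L$ positions. The stretch lengthens each short run by at most one. So, as with the gaps between tokens in the \v{C}ern\'y automaton~\cite{Cerny}, a run of length $k$ takes about $k$ turns to build.

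\begin{lemma}\label{lem:Async}
The automaton $\mathscr{A}_{k,\ell}$ is strongly connected and synchronizing.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sync} it suffices to compress a pair $\{c_i,c_{i+s}\}$ at a distance $1\le s\le m/2$. Powers of $a$ let us choose $i$ freely. We use~(\ref{eq:h}).

If $s<k$, take $i=L$; then $b$ compresses the pair. If $k<s\le2k$, take $i=L-1$. The word $h$ advances the two states by $2k-1$ and $0$, so the distance becomes $|s-2k+1|<k$. If $s=k$, take $i=0$; then $h$ changes the distance to $k+1$, which is the previous case. If $s>2k$, take $i=L-1$ again. The second state is $c_{s-2k-1}$, and $h$ advances it by less than $k$. So the distance decreases, and we repeat.
\qed
\end{proof}

Let $E$ be the set of times at which some token enters. We call $E$ \emph{$g$-dense up to $T$} if it meets every set of $g$ consecutive integers contained in $[1-m,T]$. The tokens starting on the cycle and on the bypass enter at the times $1-m,\dots,m$. So $E$ is $1$-dense up to $m$, whatever word is read.

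\begin{lemma}\label{lem:dense}
Let $1\le g\le k$. If $E$ is $g$-dense up to $T$, then it is $(g+1)$-dense up to $T+m-3k$.
\end{lemma}
\begin{proof}
Let $[s,s+g]\subseteq[1-m,\,T+m-3k]$. If $s\le m$, then $s\in E$, so assume that $s>m$. Call $t\in E$ \emph{good} if it is not lost; then $r(t)\in E$ and $r(t)>t$. The time $1-m$ is good and $r(1-m)=1$. So there is a largest good $t$ with $r(t)<s$. It suffices to find a good $t'>t$ such that
\[
r(t')\le r(t)+g+1,
\]
because then $r(t')\in[s,s+g]$ by the choice of $t$.

By~(\ref{eq:return}) we have $t\le T-3k+f(d(t))\le T-k$. Hence there is $u\in E$ with $t<u\le t+g$.

\emph{Case 1: $f(d(t))>0$.} Then $k\le d(t)<L$. By~(\ref{eq:depth}), $d(u)=d(t)-(u-t)$. So $u$ is good and $f(d(u))\ge f(d(t))-1$. We take $t'=u$.

\emph{Case 2: $f(d(t))=0$ and $u$ is good.} Then $r(u)\le u+m\le r(t)+g$, and again we take $t'=u$.

\emph{Case 3: $f(d(t))=0$ and $u$ is lost.} Put $\tau=u+d(u)$. As $d(u)\in H$, we have $u\le\tau-L\le u+k-1$. The interval $[\tau-L+1,\,\tau-L+g]$ therefore lies in $[u+1,\,t+2g+k-1]$. In this case $t\le T-3k$, so the interval ends before $T$ and contains some $t'\in E$. By~(\ref{eq:depth}), $d(t')=\tau-t'\in[L-k,L-1]$. Thus $t'$ is good and $f(d(t'))=2k-1$. We get
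\[
r(t')\le(t+2g+k-1)+m-(2k-1)=r(t)+2g-k\le r(t)+g.
\]
This completes the proof.
\qed
\end{proof}

\begin{theorem}\label{thm:avoid}
In $\mathscr{A}_{k,\ell}$ we have $\at(q)>2k^3$. Hence for every $n\ge37$ there is a binary strongly connected synchronizing automaton with $n$ states and a state $q$ such that
\[
\at(q)>2\bigl(\sqrt{n/6}-3/2\bigr)^3=(1-o(1))\,\frac{n^{3/2}}{3\sqrt6}.
\]
\end{theorem}
\begin{proof}
Read a word of length at most $2k^3$. Applying Lemma~\ref{lem:dense} for $g=1,\dots,k-1$, we find that $E$ is $k$-dense up to
\[
T=m+(k-1)(m-3k)=2k^3-k^2+3k.
\]
We show by induction that $q$ holds a token after each prefix of the word. This is true at the start, and $a$ preserves it. Consider an occurrence of $b$, read at time $\tau\le2k^3$. Let $\tau_0$ be the time of the preceding occurrence of $b$, or $\tau_0=0$ if there is none. Just after that occurrence, or at the start, there was a token on $y_\ell$.

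If $\tau-\tau_0<m$, this token is still on the timer, since $\ell\ge m$. So $b$ moves it to $q$.

If $\tau-\tau_0\ge m$, consider the $k$ times in $[\tau-L-k+1,\,\tau-L]$. They are greater than $\tau_0$ and at most $2k^3-2k^2\le T$. So some token enters at one of them, say $t$, and has not met $b$ since. It is now on $c_{\tau-t}$ with $\tau-t\in H$, so $b$ moves it to $q$. This proves that $\at(q)>2k^3$.

Given $n\ge37$, take the largest $k$ with $3m+1=6k^2+6k+1\le n$, and put $\ell=n-2m-1$. Then $k\ge2$ and $k>\sqrt{n/6}-3/2$. By Lemma~\ref{lem:Async}, $\mathscr{A}_{k,\ell}$ is as required.
\qed
\end{proof}

\begin{corollary}
The avoiding conjecture is false. So is the conjectured bound $O(jn)$ for avoiding $j$ states, for every $j=o(\sqrt n)$. Among the strongly connected synchronizing automata with a letter as in Theorem~\ref{thm:upper}, the largest avoiding threshold is $\varTheta(n^{3/2})$.
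\end{corollary}
\begin{proof}
The first two claims follow from Theorem~\ref{thm:avoid}, applied to $q$ and to any $j$ states that include $q$. The last one follows from Theorems~\ref{thm:upper} and~\ref{thm:avoid}.
\qed
\end{proof}

\begin{remark}
The bound $2k^3$ first exceeds $2n-2$ for $k=7$ and $n=337$, far beyond the range of exhaustive searches.
\end{remark}

\section{Compressing a state with another}\label{sec:compress}

We now replace stretching with contraction. Let $\mathscr{B}_k$ be the automaton of the scheme with
\[
\ell=m-k,\qquad H=\{m-1\},\qquad f(i)=\max(0,\,2k-\lfloor i/k\rfloor).
\]
We use this formula for all integers $i$. The function $f$ is non-increasing, vanishes for $i\ge L$, and satisfies $f(i-s)\le f(i)+\lceil s/k\rceil$ for $s\ge0$. Also, $i+f(i)\ge2k$ for $i\ge0$. So $e=m-2k$, and there are $6k^2+3k+1$ states.

Here the contraction opens a gap, and the timer releases the token from $q$ into the middle of it. Later contractions bring the other tokens closer by at most one position per turn.

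\begin{lemma}\label{lem:Bsync}
The automaton $\mathscr{B}_k$ is strongly connected and synchronizing.
\end{lemma}
\begin{proof}
Rotate a pair of the cycle at a distance $1\le s\le m/2$ to $\{c_{k-1},c_{k-1+s}\}$. Neither index is in $H$. By~(\ref{eq:h}), the word $h$ changes the distance to $s-\lceil s/k\rceil$. Repeating this compresses the pair, and Lemma~\ref{lem:sync} applies.
\qed
\end{proof}

Every entry of a token is of one of three kinds.
\begin{enumerate}
\item A \emph{return}, at the time $r(t)$, where $t$ is the previous entry of the token.
\item A \emph{release}, at a time $\sigma=\tau+\ell$, where the most recent $b$ was read at time $\tau$ and moved the token from $q$ to $y_\ell$. Then $B$ has no element strictly between $\tau$ and $\sigma$.
\item An \emph{initial} entry, which is the first entry of a token that starts on the cycle or on the bypass, or that starts on the timer and leaves it before any $b$ is read.
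\end{enumerate}

\begin{lemma}\label{lem:release}
Suppose that a release occurs at time $\sigma$. Then all initial entries occur at times at most $\sigma-k$. All returns, and all releases at other times, occur at a distance at least $k$ from $\sigma$.
\end{lemma}
\begin{proof}
Let $\sigma=\tau+m-k$ as above. An initial entry occurs at a time at most $\max(m-2k,\tau)\le\sigma-k$. Distinct times of releases differ by at least $\ell\ge k$. It remains to consider a return $r(t)$.

If $t\le\tau$, then $t+d(t)\le\tau$. Since $d(t)+f(d(t))\ge2k$, we get $r(t)\le\tau+m-2k=\sigma-k$.

If $t=\tau+s$ with $1\le s<\ell$, then $d(t)\ge\sigma-t=L+k-s$. Hence $f(d(t))\le\lceil s/k\rceil-1<s$, and $r(t)>\tau+m=\sigma+k$.

If $t\ge\sigma$, then $r(t)\ge\sigma+m-2k\ge\sigma+k$.
\qed
\end{proof}

\begin{lemma}\label{lem:approach}
If $t<t'$ are not lost, then $r(t')-r(t)\ge\min(t'-t,\,k)-1$.
\end{lemma}
\begin{proof}
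Put $s=t'-t$. By~(\ref{eq:depth}), $f(d(t'))\le f(d(t)-s)\le f(d(t))+\lceil s/k\rceil$. So $r(t')-r(t)\ge s-\lceil s/k\rceil$. The last expression is non-decreasing in $s$ and equals $s-1$ for $1\le s\le k$.
\qed
\end{proof}

\begin{theorem}\label{thm:compress}
The binary strongly connected synchronizing automaton $\mathscr{B}_k$ has $n=6k^2+3k+1$ states and satisfies
\[
\ct(q)>2k^3=(1-o(1))\,\frac{n^{3/2}}{3\sqrt6}.
\]
In particular, the compress-with-another conjecture is false.
\end{theorem}
\begin{proof}
Let $w$ be a shortest word with $q.w=p.w$ for some $p\ne q$. Call the token starting on $q$ \emph{red} and the token starting on $p$ \emph{blue}. They first meet at the last letter of $w$.

We first locate this meeting. Just after any $b$, the cycle is empty and only $y_\ell$ can be occupied on the timer. After $s$ further letters $a$, the timer has at most one occupied state, and none if $s\ge\ell$. The state $c_{m-1}$ stays empty while $s<m$. So, once $b$ has been read, at most one of the states that $b$ maps to $q$ is occupied. Before that, the red token is on $q$. Hence the two tokens do not meet on $q$.

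The only other states with several preimages under a letter are $c_0$ and states of the bypass. Thus the tokens enter together at some time $t^*\le|w|+m-2k$, and they have not been on $q$ together before that entry.

The first entry of the red token is a release, and each later one is a release or a return. Define the \emph{age} of a red entry as the number of returns of the red token since its latest release, including the entry itself. We prove the following claim by induction on $j$:
\begin{quote}
If a red entry $t\le t^*$ has age $j<k$, then $|t-t'|\ge k-j$ for every blue entry $t'$.
\end{quote}
For $j=0$ this follows from Lemma~\ref{lem:release}, because the two tokens cannot be released together at time $t$.

Let $j\ge1$. Then $t=r(t_0)$ for a red entry $t_0$ of age $j-1$. If $t'$ is a release, then $|t-t'|\ge k$ by Lemma~\ref{lem:release}. If $t'$ is initial, the same lemma shows that it precedes the first red entry by at least $k$. Finally, let $t'=r(t_0')$ be a return. Then $|t_0-t_0'|\ge k-j+1$ by the induction hypothesis, and Lemma~\ref{lem:approach} gives $|t-t'|\ge k-j$. The claim follows.

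Since $t^*$ is both a red and a blue entry, its age is at least $k$. A release occurs at a time at least $\ell$, and each return takes at least $m-2k=2k^2$ units of time. Therefore $t^*\ge\ell+2k^3$, and
\[
|w|\ge t^*-(m-2k)\ge2k^3+k.
\]
Together with Lemma~\ref{lem:Bsync}, this proves the theorem.
\qed
\end{proof}

\section{Conclusions and open problems}

Neither avoiding a state nor compressing it with another one can always be done by a word of linear length, even in binary strongly connected synchronizing automata. In particular, the cubic bound on reset words cannot be improved by proving a general linear bound on avoiding thresholds. Our examples do not contradict the \v{C}ern\'y conjecture, since quasi-one-cluster automata are covered by the quadratic bounds of~\cite{Berlinkov,BS}.

We have determined the order of the largest avoiding threshold only in the class of Theorem~\ref{thm:upper}, and up to a factor $\sqrt{\log n}$ in the classes of Theorem~\ref{thm:quasi}. For arbitrary automata it now lies between $\Omega(n^{3/2})$ and the bound $O(n^2)$ of~\cite{Sz18}. Is $O(n^{3/2})$ true in general? The same question is open for the compress-with-another threshold of strongly connected synchronizing automata. It would also be useful to know which bound should replace $O(jn)$ for avoiding $j$ states.

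\end{document}
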